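\documentclass[USenglish]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{amsmath,mathtools,xspace,booktabs,makecell}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}[1]{\textup{\textsc{#1}}\xspace}
\newcommand{\Construct}{\Op{Construct}}
\newcommand{\Insert}{\Op{Insert}}
\newcommand{\Delete}{\Op{Delete}}
\newcommand{\ChangeKey}{\Op{ChangeKey}}
\newcommand{\QueryElement}{\Op{QueryElement}}
\newcommand{\QueryRank}{\Op{QueryRank}}
\newcommand{\DecreaseKey}{\Op{DecreaseKey}}
\newcommand{\Minimum}{\Op{Minimum}}
\newcommand{\Send}{\Op{Send}}
\newcommand{\GapByElement}{\Op{GapByElement}}
\newcommand{\GapByRank}{\Op{GapByRank}}
\newcommand{\GapSplit}{\Op{GapSplit}}
\newcommand{\GapRemove}{\Op{GapRemove}}
\newcommand{\out}{\mathbf{o}}

\title{Buffered Lazy B-Trees with Stable Handles}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
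\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Data structures design and analysis}
\keywords{Lazy search trees, external memory, multiple selection, priority queues}

\begin{document}
\maketitle

\begin{abstract}
A lazy search tree is a sorted dictionary that orders its elements only as far as the queries require. Its external-memory version, the lazy B-tree of Rysgaard and Wild (MFCS 2025), has three shortcomings: every operation pays a doubly logarithmic overhead, queries sort with fanout $2$ instead of $M/B$, and the bounds omit the cost of maintaining pointers to elements.

We remove all three, and we buffer insertions as well. For any fixed $\eps>0$, an insertion into a gap $\Delta$ takes amortized $\Oh(B^{\eps-1}(1+\log_B\frac{N}{|\Delta|}))$ I/Os. A query that splits $\Delta$ into parts of sizes $x\le cx$ takes amortized $\Oh(1+\log_B G+\frac1B\log_{M/B}|\Delta|+\frac xB\log_{M/B}(1+c))$ I/Os, where $G$ is the number of gaps. The last term sums to the I/O bound of multiple selection. Handles to elements never move, and we assume only that the memory holds a sufficiently large constant number of blocks. As a priority queue, the structure supports decrease-key in amortized $\Oh(1)$ I/Os and delete-min in amortized $\Oh(1+\frac1B\log_{M/B}N)$ I/Os.
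\end{abstract}

\section{Introduction}
\label{sec:intro}

We present a lazy B-tree that buffers its insertions, sorts at the rate of an $M/B$-way distribution, and gives out handles that stay valid without maintenance.

Lazy search trees, introduced by Sandlund and Wild~\cite{SW20}, offer the operations of a sorted dictionary but postpone sorting until a query needs it. Past queries divide the elements into \emph{gaps}. An insertion only has to find its gap, and a query pays for the information it reveals about the gap it falls into. The structure thus behaves like a priority queue when only the minimum is queried, and like a search tree when queries are spread everywhere. Sandlund and Zhang~\cite{SZ22} removed a $\log\log N$ overhead from the original bounds.

Rysgaard and Wild~\cite{RW25} brought lazy search trees to external memory, and named three shortcomings of their result. First, the doubly logarithmic overhead is still present. Second, the sorting work of queries exceeds the I/O bound for multiple selection by a factor $\log(M/B)$. Third, elements move between blocks, and keeping external pointers to them current can make that work a factor $B$ more expensive. An erratum in~\cite{RW25} therefore qualifies the bounds first claimed for priority queues with decrease-key. The same paper asks whether lazy B-trees can be buffered, the obstacle being that buffered updates leave the sizes of the gaps unknown.

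We overcome the three shortcomings and the obstacle to buffering in a single deterministic data structure.

\subsection{The External-Memory Model}

We use the model of Aggarwal and Vitter~\cite{AV88}. The internal memory holds $M$ items, and one \emph{I/O} moves a block of $B$ consecutive items to or from external memory. An item consists of a constant number of keys, pointers and counters. Keys can only be copied and compared. We write $m=M/B$, and assume $B\ge2$ and $m\ge c_0$ for a sufficiently large constant $c_0$. Logarithms without a base are binary. \emph{Logarithms are not rounded up to~$1$}; for example, $\log_m 2=1/\log m$.

\subsection{Lazy Search Trees}
\label{sec:interface}

We maintain a set of $N$ elements under the operations of~\cite{RW25}.
\begin{description}
\item[$\Construct(S)$, $\Insert(e)$:] Start with the set $S$, or add the element $e$. Each new element receives a \emph{handle}, which remains valid until the element is deleted.
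\item[$\Delete(h)$:] Remove the element with handle $h$.
\item[$\ChangeKey(h,e')$:] Give that element the key $e'$. As in~\cite{RW25}, the new key must lie in the same gap; other changes are a deletion and an insertion.
\item[$\QueryRank(r)$:] Return the element of rank $r$ and its handle.
\item[$\QueryElement(e)$:] Return the largest element that is at most $e$, its rank and its handle.
\end{description}
We regard the handle as part of the key and use it to break ties, so the keys of the elements are distinct.

The key space is partitioned into $G$ ranges called \emph{gaps}, and $|\Delta|$ is the number of elements in gap $\Delta$. Initially there is one gap, and both its ends are \emph{unqueried}. A \emph{cut} at a key $y$ replaces the gap $(a,b]$ containing $y$ by $(a,y]$ and $(y,b]$, and the two ends at $y$ are \emph{queried}. We denote the sizes of the two parts by $x$ and $cx$ with $c\ge1$; if a part is empty, we set $x=0$. \QueryRank cuts at the key of its answer. $\QueryElement(e)$ cuts at $e$, which reveals the rank $r$ of the answer, and then acts as $\QueryRank(r)$ if $r\ge1$.

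A gap that becomes empty is removed. Its range goes to its right neighbor (or to its left neighbor if it is the last gap), whose ends keep their status. If the whole set becomes empty, we return to the initial state. Hence a nonempty set has $G\le\min\{N,q+1\}$ gaps after $q$ queries.

A key change is \emph{outward} if the element moves towards the nearest queried end of its gap, with distance measured in elements. In a gap without queried ends, every change is outward.

\subsection{Related Work}

Table~\ref{tab:results} compares our bounds with the closest earlier ones.

\begin{table}[t]
\centering
\caption{Costs up to constant factors, for fixed $\eps\in(0,1]$ and $m=M/B$. Additive constants are omitted, and amortized and worst-case bounds are not distinguished. The bounds of~\cite{RW25} exclude the maintenance of pointers to elements.}
\label{tab:results}
\small
\renewcommand{\arraystretch}{1.35}
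\begin{tabular}{@{}lll@{}}
\toprule
& \textbf{Insert} & \textbf{Query}\\
\midrule
\multicolumn{3}{@{}l}{\textbf{Internal memory (time)}}\\
Lazy search tree~\cite{SW20} & $\log\frac N{|\Delta|}+\log\log|\Delta|$ & $\log N+x\log c$\\
Optimal version~\cite{SZ22} & $\log\frac N{|\Delta|}$ & $\log N+x\log c$\\
\midrule
\multicolumn{3}{@{}l}{\textbf{External memory (I/Os)}}\\
B$^\eps$-tree~\cite{BF03} & $B^{\eps-1}\log_BN$ & $\log_BN$\\
Lazy B-tree~\cite{RW25} & $\log_B\frac N{|\Delta|}+\log_B\log_B|\Delta|$ &
\makecell[l]{$\log_B\min\{N,q\}+\log_B\log_B|\Delta|$\\ \quad${}+\frac1B\log_2|\Delta|+\frac xB\log_2c$}\\
\emph{Theorem~\ref{thm:main}} & $B^{\eps-1}\bigl(1+\log_B\frac N{|\Delta|}\bigr)$ &
$\log_BG+\frac1B\log_m|\Delta|+\frac xB\log_m(1+c)$\\
\bottomrule
\end{tabular}
\end{table}

\subparagraph{Buffered search trees.}
Buffer trees~\cite{Arge03} move updates in batches, and represent a deletion by a message that later cancels an insertion. B$^\eps$-trees~\cite{BF03} combine this with immediate answers to queries. Brodal and Fagerberg~\cite{BF03} also prove trade-offs between amortized insertions and worst-case queries, which rule out insertions at the sorting rate together with queries at the B-tree rate for a wide range of parameters. Neither structure benefits from large gaps.

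\subparagraph{Deferred data structures and multiple selection.}
Sorting on demand goes back to Karp, Motwani and Raghavan~\cite{KMR88}. If $q$ rank queries on a static set leave the gaps $\Delta_1,\dots,\Delta_{q+1}$, let
\[
\mathcal B=\frac1B\sum_i|\Delta_i|\log_m\frac N{|\Delta_i|}\,.
\]
For a tall cache, $M\ge B^{1+\Omega(1)}$, answering these queries requires $\Omega(\mathcal B)-\Oh(N/B)$ I/Os, and $\Oh(\mathcal B+N/B)$ I/Os suffice offline~\cite{HTYZ14,BGSS16,BW23,BW24}. Barbay et al.~\cite{BGSS16} treat online queries and updates, but there every insertion is preceded by a search.

\subparagraph{Priority queues.}
Brodal et al.~\cite{BGI25} achieve amortized $\Oh(1/B)$ I/Os for insertion and $\Oh(\frac1B\log_m\frac NB)$ for delete-min, without decrease-key. With decrease-key, Jiang and Larsen~\cite{JL19} obtain expected amortized $\Oh(\frac1B\log\frac NB/\log\log N)$ I/Os per operation; see~\cite{IJT19} for another trade-off and~\cite{ELY17} for a lower bound. The recent partition-based heaps of Brodal, Iacono, Rysgaard and Wild~\cite{BIRW26} simplify the interval layer of lazy search trees, and keep its $\log\log N$ cost for insertion and decrease-key.

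\subsection{Contribution}

Our main result is the following. A bound is \emph{amortized} if every operation sequence that starts with \Construct costs at most the sum of the bounds of its operations. Constants may depend on $\eps$.

\begin{theorem}[Buffered Lazy B-Trees]
\label{thm:main}
Fix $\eps\in(0,1]$. For the gap $\Delta$ affected by an operation, let
\[
\lambda=1+\log_B\min\{G,\,N/|\Delta|\}.
\]
There is a deterministic data structure with the following amortized I/O costs:
\begin{itemize}
\item $\Construct(S)$ costs $\Oh(1+|S|/B)$.
\item \Insert costs $\Oh(\lambda/B^{1-\eps})$.
\item \Delete costs $\Oh(\lambda+\frac1B\log_m|\Delta|)$.
\item \ChangeKey costs $\Oh(1+\lambda/B^{1-\eps})$, plus $\Oh(\frac1B\log_m|\Delta|)$ if it is not outward.
\item \QueryRank and \QueryElement cost $\Oh\bigl(1+\log_BG+\frac1B\log_m|\Delta|+\frac xB\log_m(1+c)\bigr)$.
\end{itemize}
These bounds include all work on handles. The structure occupies $\Oh(1+N/B)$ blocks. The handles are fixed addresses in a separate table of $\Oh(1+N_{\max}/B)$ blocks, where $N_{\max}$ is the largest size the set has had.
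\end{theorem}

Sizes are taken after an insertion and before any other operation. For \QueryElement, $x$ and $c$ refer to the first cut, and $\Delta$ is the larger of the gaps it cuts. For constant $B$ and $M$, the theorem gives the insertion and query bounds of~\cite{SZ22} in amortized form. It has two further consequences.

\begin{corollary}[Priority queue]
\label{cor:pq}
There is a priority queue with stable handles that supports \Insert in $\Oh(B^{\eps-1})$, \DecreaseKey in $\Oh(1)$, and \Minimum and \Delete in $\Oh(1+\frac1B\log_mN)$ amortized I/Os.
\end{corollary}

\begin{corollary}[Multiple selection]
\label{cor:select}
\Construct followed by $q$ queries for distinct ranks, given online and in any order, costs $\Oh(1+N/B+\mathcal B+q(1+\log_Bq))$ I/Os.
\end{corollary}

By the lower bound quoted above, Corollary~\ref{cor:select} is optimal for tall caches whenever $q(1+\log_Bq)=\Oh(N/B)$. In this sense the last term of the query bound cannot be improved. Corollary~\ref{cor:pq} improves the priority-queue bounds of~\cite{RW25} while counting the pointer costs. The specialized queues above remain faster for decrease-key and delete-min as long as their bounds are below one I/O.

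\subparagraph{Techniques.}
We keep the division of gaps into intervals from~\cite{SW20}, and the levels of doubly exponential size with ``holes'' from~\cite{RW25}; such levels also appear in~\cite{Iac01}. We add three ingredients.
\begin{enumerate}
\item The levels are chosen by occasionally sampling ranks. Gap sizes are not needed between samples, so updates can be buffered.
\item A potential defined per element lets us split intervals $m^{\Theta(1)}$ ways, and charges each query only for its entropy in base $m$.
\item Very close to the end of a gap we stop splitting and use a Fibonacci-like heap of arity $m^{\Theta(B)}$. There a query can afford pointer operations on single elements, so selection in the heap can use an internal-memory algorithm. This avoids the external soft heap that~\cite{RW25} identifies as a road block.
\end{enumerate}

\subparagraph{Limits of the result.}
Our bounds are amortized, whereas some update bounds in~\cite{RW25} hold in the worst case. Our \ChangeKey also pays $\Oh(\lambda/B^{1-\eps})$ to find the gap, which~\cite{RW25} obtains from the pointer for free. Remarks~\ref{rem:worst} and~\ref{rem:known} address these two differences. The insertion bound extends the B$^\eps$-tree trade-off to large gaps, but we do not prove a matching lower bound. We have not tried to optimize constants.

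\subparagraph{Outline.}
Section~\ref{sec:blocks} introduces the building blocks. Sections~\ref{sec:gaps} and~\ref{sec:intervals} describe the gap structure and the interval structure, and Section~\ref{sec:combine} combines them. Section~\ref{sec:open} lists open problems. Appendix~\ref{app:heap} contains the heap, and Appendix~\ref{app:support} the supporting lemmas.

\section{Building Blocks}
\label{sec:blocks}

From now on, costs are amortized numbers of I/Os. For a sufficiently small constant $\delta>0$, we set
\[
k=\max\{32,\lfloor m^\delta\rfloor\},\qquad H=k^B,\qquad Q=H^{\log H},\qquad K=\lceil k^4\log Q\rceil .
\]
Here $k$ governs the fanout of splits, $H$ is the arity of the heap, $1/Q$ is roughly the fraction of a gap that is left to the heap, and $K$ bounds the number of intervals in a gap. We have $\log k=\Theta(\log m)$, $\log H\ge B$ and $Q\ge k^{20}$. Since $\log Q=B^2\log^2k$, we also have $K\ge B^2$ and $\log_BK=\Oh(1+\log_Bk)$.

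\subparagraph{Handles and records.}
A handle is the address of a \emph{slot} in a table. The slot holds the element's current key, a time \emph{stamp} that is never reused, and one pointer needed in Section~\ref{sec:index}. New slots are taken from a block kept in memory. When that block is full, we replace it by a block that is at least half free, or by a new block if there is none. Thus a new slot costs $\Oh(1/B)$, and the table has $\Oh(1+N_{\max}/B)$ blocks.

The rest of the structure stores \emph{records}. A \emph{positive} record consists of a key and a stamp, and a \emph{negative} record of a key. \Insert creates a positive record, \Delete creates a negative record with the old key, and \ChangeKey creates one of each. All three renew the stamp in the slot. A positive record is \emph{live} if its stamp is the one in its slot, which can be tested with one I/O. All other records are \emph{garbage}.

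Slots do not point to records, so records can be moved freely. Garbage cancels in pairs with equal keys. The number of elements in a key range is therefore the \emph{net number} of records in it, positive minus negative. Every garbage record receives $\Oh(1)$ credit from the operation that caused it.

Records are kept in linked lists of blocks, all but one of which are full. Two lists can be concatenated with $\Oh(1)$ I/Os.

\begin{lemma}[Partitioning]
\label{lem:partition}
Consider a list of $s$ records in which the garbage cancels.
\begin{alphaenumerate}
\item We can find the element of a given rank, or partition the list at a key, with $\Oh(1+s/B)$ I/Os.
\item If $B\le t\le s$ and $s/t=\Oh(k^4)$, we can partition the list by key into $\Oh(s/t)$ nonempty lists with at most $t$ distinct keys each, using $\Oh(s/B)$ I/Os.
\end{alphaenumerate}
\end{lemma}

\subparagraph{Buffered trees.}
A \emph{buffered tree} is a B$^\eps$-tree with counts. Its leaves are consecutive key ranges, and each has a \emph{weight}. Records enter at the root, are \emph{pending} in the buffers of inner nodes for a while, and are finally \emph{delivered} in batches to their leaf. The leaf adds their net number to its weight and passes the batch on, to a list or to the root of another tree. The \emph{prefix sum} at a leaf boundary is the weight of all leaves to its left, plus the net number of records pending for those leaves.

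\begin{lemma}[Buffered trees]
\label{lem:tree}
A buffered tree with $\ell$ leaves has height $h=\Oh(1+\log_B\ell)$. If each record pays $\Oh(B^{\eps-1})$ for each level that it descends, the following costs apply.
\begin{alphaenumerate}
\item We can search for a leaf, guided by the boundaries and their prefix sums, and \emph{drain} it, i.e., deliver all records pending for it, at cost $\Oh(h)$.
\item For a drained leaf, we can set its weight, remove it, or split the tree at its boundary at cost $\Oh(h)$, and replace it by $p$ leaves at cost $\Oh(h+p)$. Moving a boundary across a range without pending records costs $\Oh(h)$.
\item Building the tree, or emptying all its buffers, costs $\Oh(\ell)$.
\end{alphaenumerate}
\end{lemma}

Both lemmas use standard techniques and are proved in Appendix~\ref{app:support}, which also explains how small objects share blocks. The next lemma is proved in Appendix~\ref{app:heap}.

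\begin{lemma}[Heap]
\label{lem:heap}
There is a heap of linear size with stable nodes in which insertion and decrease-key cost $\Oh(1)$. If it has $s$ nodes, deleting a node costs $\Oh(\log H+\log_Hs)$, and reporting or deleting the $t\le s$ smallest nodes costs $\Oh(t\log H+t\log_H(s/t))$.
\end{lemma}

\section{The Gap Structure}
\label{sec:gaps}

Each gap is divided into $\Oh(K)$ key ranges called \emph{intervals}, and each interval has a list of records. The intervals of a gap are the leaves of a buffered tree, the gap's \emph{directory}. This section explains how records and searches reach a directory, using the following operations.

\begin{description}
\item[\Send:] Accepts a record and eventually appends it to the list of its interval.
\item[\GapByElement, \GapByRank:] Find the gap containing a given key or rank, return its size and the number of elements before it, and move all records pending for it into its directory.
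\item[\GapSplit:] Replaces a gap that has just been found by the two parts of a cut.
\item[\GapRemove:] Removes an empty gap.
\end{description}

\begin{theorem}[Gap Structure]
\label{thm:gaps}
\Send costs $\Oh(\lambda/B^{1-\eps})$, \GapByElement and \GapByRank cost $\Oh(\lambda)$, and \GapSplit and \GapRemove cost $\Oh(1+\log_BG)$. For the directory of a gap, the term $h$ in the costs of Lemma~\ref{lem:tree} can be replaced by $\min\{\lambda,\log k\}$. These bounds assume that $\Oh(1)$ is paid for each new interval.
\end{theorem}

\subsection{Levels and Searching}

Let $K_j=K^{2^j}$. We maintain an integer $J\ge0$ such that $G\le K_{J+4}$, and $G\ge K_{J+1}$ if $J\ge1$. We also maintain sets of gaps $S_0\subseteq\dots\subseteq S_J$, where $S_J$ contains all gaps. The \emph{level} of a gap is the least $j$ such that it belongs to $S_j$.

For each $j$ there is a buffered tree $T_j$. Its leaves are the gaps of $S_j$ and \emph{holes}, which are unions of consecutive gaps outside $S_j$. Every boundary of $T_j$ is a boundary of $T_{j+1}$. \Send puts a record into the root of $T_0$, which is kept in memory. A hole of $T_j$ passes its records to $T_{j+1}$, and a gap passes them to its directory. We maintain three invariants.
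\begin{description}
\item[(G1)] For a leaf of $T_j$ that is a hole or a gap of level $j$, the number of elements equals its weight plus the net number of records pending for it in $T_0,\dots,T_j$.
\item[(G2)] No record for a gap of level $j$ is pending in a tree after $T_j$. The weight of the gap in those trees is irrelevant.
\item[(G3)] For $j<J$, the tree $T_j$ has $\Oh(K_j^2)$ leaves, and every gap outside $S_j$ has at most $3N/K_j$ elements.
\end{description}
Thus $T_j$ has height $\Oh(\log_BK_j)$ for all $j\le J$, and a directory has height $\Oh(\log_BK)=\Oh(\log k)$.

\subparagraph{Resident gaps.}
If $k\le\max\{32,B\}$, then $\log_BK=\Oh(1)$. Otherwise $K\le k^8$, and we keep $T_0$ and the directories of all gaps of level~$0$ in internal memory; we call these gaps \emph{resident}. This takes $\Oh(K^{17})$ blocks, which is at most $m/2$ for small enough $\delta$. In both cases, a search or a record that passes through $T_0$ and the directory of a level-$0$ gap pays for only $\Oh(1)$ tree levels.

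Now let $\Delta$ have level $j\ge1$. By (G3), $N/|\Delta|\ge K_{j-1}/3$, and also $G\ge K_{J+1}$. Hence $\log_BK_j=\Oh(\lambda)$. The heights of $T_0,\dots,T_j$ and of the directory sum to $\Oh(\log_BK_j)$. This proves the bound for directories. It also shows that \Send can give a record credit for its whole path. We will change the level of a gap only when no record for it is pending in the trees $T_j$, so this credit remains sufficient.

\subparagraph{\GapByElement and \GapByRank.}
We search $T_0$ and drain the leaf found. By (G1), the prefix sums of $T_0$ are true ranks. Suppose that the search ends in a hole $(a,b]$ of $T_j$, and that we know the number of elements up to $a$. No record for this hole is now pending in $T_0,\dots,T_j$. One descent in $T_{j+1}$ gives the prefix sum at $a$. For every boundary $y\in[a,b]$ of $T_{j+1}$, (G1) shows that the difference of the prefix sums at $y$ and at $a$ is the number of elements in $(a,y]$. A second descent, confined to $(a,b]$, therefore finds the next leaf by key or by rank, together with the number of elements before it. The search stops at the level of the gap and costs $\Oh(\lambda)$.

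\subparagraph{\GapSplit and \GapRemove.}
\GapSplit replaces the gap by its two parts, with their sizes as weights, in every tree in which it is a leaf. Both parts inherit its level. To remove an empty gap $(a,b]$ in favor of its right neighbor, we first drain it by \GapByElement. In every tree with the boundary $b$, we then move this boundary to $a$, or delete the leaf $(a,b]$ if $a$ is a boundary already. The last gap is handled symmetrically. Both operations preserve (G1), (G2) and the nesting of boundaries. They cost $\Oh(1)$ if $J=0$, and $\Oh(\log_BK_J)=\Oh(\log_BG)$ otherwise.

\subsection{Refreshing the Levels}

Let $N_j$ be the value of $N$ when $T_j$ was last built, for $j<J$. Level $j$ is \emph{due} once there have been $N_j/K_j$ insertions and deletions, or $K_j^2$ cuts, since then. After each operation we \emph{refresh} the highest level $j$ that is due, if there is one. (To detect this, each level stores the earliest deadlines among itself and the later levels, and those of level~$0$ are kept in memory.) A refresh has three steps.
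\begin{enumerate}
\item Empty the buffers of $T_0,\dots,T_j$ in this order. Set the weight in $T_{j+1}$ of each gap of $S_j$ to its size, and discard $T_0,\dots,T_j$. The prefix sums of $T_{j+1}$ are now true ranks.
\item For $i=j,\dots,0$, search $T_{i+1}$ for the ranks $\lceil tN/K_i\rceil$, $t=1,\dots,K_i$, draining the leaves found. Those that are gaps form $S_i$. Build $T_i$ on these gaps and the holes between them, taking the weights from the prefix sums of $T_{i+1}$.
\item If gaps are kept resident, empty the buffers of the previously resident directories, write these directories out, and load those of the new $S_0$.
\end{enumerate}
These steps preserve (G1) and (G2).

\begin{lemma}
Invariant (G3) holds.
\end{lemma}
\begin{proof}
The tree $T_j$ starts with at most $2K_j+1$ leaves and gains at most one per cut. For the size bound we use downward induction on $j$. Consider a gap outside $S_j$ at the moment when $T_j$ is built. Either it contains none of the sampled ranks, or it lies outside $S_{j+1}$. It then has at most $N_j/K_j$ or at most $3N_j/K_{j+1}\le N_j/K_j$ elements, respectively. Until $T_j$ is built again, the gap and its parts gain at most $N_j/K_j$ elements, and $N\ge\frac23N_j$. So their sizes are at most $2N_j/K_j\le3N/K_j$.
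\end{proof}

\subparagraph{Cost of refreshing.}
Each interval of a resident gap receives $\Oh(1)$ credit when it is created or loaded, and this pays for emptying and writing out the directory. Loading costs $\Oh(K^2)$. A refresh of level $j$ therefore costs $\Oh(K_j^2\log_BK_j)$.

If it was caused by cuts, each of them pays $\Oh(\log_BK_j)$. Summed over $j<J$, this is $\Oh(\log_BG)$ per cut. Otherwise it was caused by $N_j/K_j\ge K_{J+1}/K_j\ge K_j^3$ updates, and each pays $\Oh(K_j^{-1/2})$. Summed over $j$, this is $\Oh(K^{-1/2})=\Oh(1/B)$ per update.

\subparagraph{Changing the number of levels.}
If $G$ leaves its permitted range, we change $J$ by one. We dismantle all trees but the last as in step~1, empty the buffers of the last tree, and build the earlier levels as in steps~2 and~3. This costs $\Oh(G)$, plus $\Oh(GK)$ for loading if $J$ becomes $0$.

After a change, $G$ is within one of $K_{J+2}$ or $K_{J+3}$, for the new $J$. So an increase of $J$ is preceded by $\Omega(K_{J+4})=\Omega(G)$ cuts since the previous change or the start. A decrease is preceded by $\Omega(K_{J+2})$ removals of gaps, and at that time $GK\le K_{J+2}$. Each of these operations pays $\Oh(1)$. This concludes the proof of Theorem~\ref{thm:gaps}.

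\section{The Interval Structure}
\label{sec:intervals}

We now consider one gap, with $n$ elements. For a cut whose smaller part has $x$ elements, let
\[
E=\log_k\Bigl((n+1)\binom nx\Bigr).
\]

\begin{theorem}[Interval Structure]
\label{thm:intervals}
A gap that has just been found by \GapByElement or \GapByRank can be cut, at a given key or at the element of a given rank, at cost $\Oh(\lambda+E/B)$. For this, an insertion pays $\Oh(1/B)$, an outward key change pays $\Oh(1)$, and a deletion or any other key change pays $\Oh(1+\frac1B\log_kn)$. Between cuts, a gap has at most $K$ intervals.
\end{theorem}

For an interval $I$, let $|I|$ be its number of elements, including those whose records are still pending. Let $\out(I)$ be the smaller of the numbers of elements of the gap to the left and to the right of $I$. We use the same notation for unions of consecutive intervals. Finally, let $\gamma=n/Q$.

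\subsection{Cutting a Gap}

We search the directory for the interval $I$ that contains the given key or rank, and drain it. Since no record for the gap is pending outside the directory, this gives us $|I|$ and $\out(I)$. Note that
\begin{equation}
\label{eq:x}
\out(I)\le x\le\out(I)+|I|.
\end{equation}
If the list of $I$ has more than $2|I|$ records, we \emph{clean} it by testing every record and keeping the live ones. More than half of the list is garbage, whose credit pays for this. Then we take the first applicable step.
\begin{description}
\item[Scan.] If $|I|\le\max\{8B,\out(I)/k\}$, partition $I$ at the cut by Lemma~\ref{lem:partition}(a).
\item[Split.] If $|I|>k^4\gamma$, discard any records with keys outside the range of $I$; these are cancelling garbage left by index steps. Replace $I$ by intervals with at most $\max\{B,|I|/k^4\}$ elements each, using Lemma~\ref{lem:partition}(b). Then start over with a new search.
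\item[Index.] Otherwise, divide $I$ at the cut with the help of an \emph{index} (Section~\ref{sec:index}).
\end{description}
Scan and split steps discard the index of $I$, if it has one. After a scan or index step, we split the directory at the cut. An interval is always drained before it is divided, so the two records of a garbage pair end up in the same list.

\subparagraph{Merging intervals.}
Each split step reduces $|I|$ by a factor $k^4$ or to at most $B$, and it requires $|I|>k^4n/Q$. So a cut has at most $\log Q$ split steps and creates $\Oh(K)$ intervals. If a resulting gap has more than $K$ intervals, we empty the buffers of its directory and make one greedy left-to-right pass with the following variant of the merge rule of~\cite{SW20}. We then rebuild the directory.
\begin{description}
\item[Merge Rule (M):] Concatenate two adjacent intervals without an index if their union $U$ satisfies $|U|\le\max\{\gamma,\out(U)/k^3\}$.
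\end{description}

\begin{lemma}
\label{lem:merge}
After the pass, the gap has at most $K/2$ intervals.
\end{lemma}
\begin{proof}
A union that fails the test in (M) still fails when it is extended to the right. So no two adjacent intervals can be merged after the pass. Group the intervals into consecutive pairs. At most two pairs contain an index, since only the outermost intervals can have one.

Consider the other pairs whose value $\out$ is attained on the left. From one such pair to the next, $\out$ grows by more than $\max\{\gamma,\out/k^3\}$. It exceeds $\gamma=n/Q$ after $k^3$ pairs, and then doubles every $k^3$ pairs. There are thus at most $k^3(1+\log Q)+1$ such pairs, and as many on the right. The total is at most $4k^3(1+\log Q)+9\le K/2$ intervals.
\end{proof}

Every interval holds $\Oh(1)$ credit. A pass costs $\Oh(K)$ and removes at least $K/2$ intervals, whose credits pay for it.

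\subsection{Indexes}
\label{sec:index}

In an index step we have $8B<|I|\le k^4n/Q$ and $\out(I)<k|I|$. By~\eqref{eq:x}, $x+1\le2k|I|\le2k^5n/Q\le n/\sqrt Q$. Since $(n+1)\binom nx\ge\binom{n+1}{x+1}\ge(\frac n{x+1})^{x+1}$, we obtain
\begin{equation}
\label{eq:budget}
\frac EB\;\ge\;(x+1)\log_H\frac n{x+1}\;\ge\;(x+1)\,\frac{\log H}2\;\ge\;(x+1)\,\frac B2\,.
\end{equation}
So the cut can afford $\Oh(\log H)$ I/Os for each element of its smaller part. We also have $n\ge100|I|$, so $I$ lies close to one end of the gap. We describe the case of the left end; the right end uses the reverse order.

After the step, the index belongs to the part of $I$ to the right of the cut. This is the leftmost interval of its gap, next to a queried end. It remains so as long as the index exists, because (M) does not touch it. In particular, a later index step on this interval uses the same orientation.

\subparagraph{Structure of an index.}
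An index is a heap (Lemma~\ref{lem:heap}) on some of the elements of $I$, which we call \emph{active}. The slot of an active element points to its node, and the node points to the index. The list of $I$ still contains all records, so the index can be discarded at any time; each activation prepays the $\Oh(1)$ cost of this.

To \emph{cover} a full block of the list, we activate the smallest inactive element that has its live record in the block, if there is one, and attach the block to the new node. To \emph{open} a block, we detach it and activate all elements with live records in it, at cost $\Oh(B)$. When a node is deleted, its attached block is opened.

If the key of an active element is decreased, we decrease the key of its node. The element stays in $I$, since it stays in the gap. If an active element is deleted or its key is increased, it becomes inactive, and its node, with the old key, is put on a list of \emph{dead} nodes. Both actions cost $\Oh(1)$ and happen at the time of the update.

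\subparagraph{The index step.}
We first bring the index up to date. Each directory counts the records that have entered it, and both parts of a cut inherit the count. We build a new index, by covering all full blocks, if
\begin{romanenumerate}
\item $I$ has no index,
\item $I$ has just been cleaned, or
\item at least $|I|$ records have entered the directory since the index was last used.
\end{romanenumerate}
Otherwise, we delete the dead nodes and cover the blocks that have been filled since the last use. In either case we then open the block that is not full. Now every element of $I$ is active, or has its live record in a block attached to a smaller active element.

To find the $t$ smallest elements of $I$, we report the $t$ smallest nodes (all nodes if there are fewer), open their blocks, and report the $t$ smallest nodes again. This is correct: if one of the $t$ smallest elements is inactive, its block is attached to a smaller element, which is among the $t$ smallest nodes in the first round.

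Let $t\le x$ be the number of elements of $I$ to the left of the cut. We find these and the next element, if it exists. For a cut at a key, $t$ is unknown, and we try $1,2,4,\dots$ in turn. We delete the $t$ nodes, give their elements new stamps, and write new positive records for them into a new interval. Finally, we append $t$ negative records to the list of $I$, which cancel the old records.

\begin{lemma}
\label{lem:index}
With the payments of Theorem~\ref{thm:intervals}, an index step costs $\Oh(E/B)$, plus $\Oh(|I|/B)$ in case~(i).
\end{lemma}
\begin{proof}
\emph{Covering.} We read the block and inspect the slots of its positive records in increasing order of keys, until we find an element to activate. If a record is not live, we flag it in the block so that no later covering inspects it, and charge its garbage credit. If it is live but its element is active, then it was created by a key change of an active element, or it was activated while its block was not full. That operation pays for the inspection, which happens once for this index. Apart from these charges, covering a block costs $\Oh(1)$. For newly filled blocks, the appended records pay $\Oh(1/B)$ each.

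\emph{Rebuilding.} A new index costs $\Oh(|I|/B)$, since the list has at most $2|I|$ records. In case~(ii), the removed garbage pays. In case~(iii), the $|I|$ records pay $\Oh(1/B)$ each. A record is charged at most twice in this way, once for each end of its gap.

\emph{Dead nodes.} Suppose that the index is not rebuilt, so the gap has had fewer than $|I|$ updates since its last use. No cut has hit $I$ in that period, and other cuts only shrink the gap. Throughout the period, $I$ therefore had fewer than $2|I|$ elements, while the gap had at least $n-|I|\ge99|I|$. The nearest queried end of every element of $I$ was thus the left one. Hence each dead node stems from a deletion or from a key change that was not outward.

The heap has at most $2|I|$ nodes, so deleting a dead node and opening its block costs $\Oh(\log H+\log_Hn)$. This is $\Oh(\log_Hn)$, as $n\ge\sqrt Q$. The update took place in a gap of at least $n/2$ elements, so its payment covers $\Oh(\frac1B\log_kn)=\Oh(\log_Hn)$.

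\emph{Extraction.} The heap now has at most $n$ nodes. By Lemma~\ref{lem:heap}, all reports and deletions together cost $\Oh((x+1)(\log H+\log_H\frac n{x+1}))$. Here we use that the costs of the doubling rounds are dominated by the last one, and that $y(1+\log_H(n/y))$ is increasing for $y\le n$. Opening blocks, renewing stamps, and giving credit to the new garbage cost $\Oh((x+1)B)$. By~\eqref{eq:budget}, the total is $\Oh(E/B)$.
\end{proof}

\subsection{Potential}

For an element $e$, let $d(e)$ be its position counted from the nearest queried end of its gap, starting at $1$. If there is no such end, let $d(e)=\infty$. For an interval $I$ and an element $e\in I$, let
\[
\rho(I)=\max\{|I|,\gamma\},\qquad
\psi(e)=\min\Bigl\{1,\;\max\Bigl\{0,\;\log_k\frac{k^3\rho(I)}{d(e)}\Bigr\}\Bigr\}.
\]
Thus $\psi(e)=1$ if $d(e)\le k^2\rho(I)$, and $\psi(e)=0$ if $d(e)\ge k^3\rho(I)$. Let $w(I)=1$ if $I$ has an index, and $w(I)=2$ otherwise. Let $\nu(\Delta)$ be the number of unqueried ends of $\Delta$. With a sufficiently large constant $C$, the potential is
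\[
\Phi=\frac CB\Bigl(\sum_I\varphi(I)+4\sum_\Delta\nu(\Delta)|\Delta|\Bigr),
\qquad
\varphi(I)=w(I)\max\Bigl\{0,\sum_{e\in I}\psi(e)-B\Bigr\}.
\]
It depends on the elements and not on where their records are, so moving pending records does not affect it. Note that $0\le\varphi(I)\le2|I|$. Also, $\psi(e)$ grows by at most the growth of $\log_k(\rho(I)/d(e))$.

\begin{lemma}[Updates and merges]
\label{lem:updates}
An insertion or an outward key change increases $\Phi$ by $\Oh(1/B)$. A deletion or any other key change increases it by $\Oh((1+\log_kn)/B)$. A merge increases it by $\Oh(1)$.
\end{lemma}
\begin{proof}
An inserted element has $\psi\le1$, and no distance $d(e)$ decreases. The value $\rho$ grows by a factor of at most $1+1/|I|$ for the $|I|$ old elements of the receiving interval $I$. For all other elements it grows by a factor of at most $1+1/n$. The sum of all $\psi(e)$ therefore grows by $\Oh(1)$, and so does the term with $\nu$.

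The same argument applies to an outward key change. The elements that are overtaken move one position away from their nearest queried end, and none moves beyond the old position of the changed element. So again no other distance decreases.

A deletion increases no $\rho$, and decreases each distance by at most one. Each value of $d$ occurs at most twice in the gap, so the sum of the $\psi(e)$ grows by at most $2\sum_{d=2}^n\log_k\frac d{d-1}=2\log_kn$. Any other key change acts as a deletion followed by an insertion.

If a merged interval $U$ has $|U|\le\gamma$, then $\rho$ is unchanged. Otherwise $d(e)>\out(U)\ge k^3\rho(U)$, and so $\psi(e)=0$, for all $e\in U$. In both cases no $\psi(e)$ grows, and $\sum_I\varphi(I)$ grows by at most $2B$.
\end{proof}

The increase caused by a merge is paid by the credit of the interval that disappears.

\begin{lemma}[Cuts]
\label{lem:cuts}
A cut costs $\Oh(\lambda+E/B)$, including the change of $\Phi$.
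\end{lemma}
\begin{proof}
\emph{Unqueried ends.} Suppose that the gap has two unqueried ends, or one unqueried end at which the smaller part of the cut lies. We then regard both ends as queried during the cut. This increases $\sum_I\varphi(I)$ by at most $2n$, and undoing it afterwards causes no increase. At least $n/2$ elements lose an unqueried end through the cut, so the term with $\nu$ pays. That term never grows in a cut. We may thus assume that both ends are queried, or that the smaller part lies at the only queried end.

\emph{In a split or index step, $\psi(e)=1$ for all $e\in I$.} We have $\out(I)<k|I|$. If both ends are queried, then $d(e)\le\out(I)+|I|$. Otherwise at most $x$ elements lie between $I$ and the queried end, so $d(e)\le x+|I|\le\out(I)+2|I|$ by~\eqref{eq:x}. In both cases $d(e)\le(k+2)|I|\le k^2\rho(I)$. As $|I|>8B$, it follows that $\varphi(I)\ge\frac78\,w(I)|I|$.

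\emph{Split steps.} If the new intervals have at most $B$ elements each, they all have $\varphi=0$. Otherwise they have $\rho\le|I|/k^4$, because $\gamma<|I|/k^4$. Then $\psi(e)>0$ requires $d(e)<|I|/k$, which holds for at most $2|I|/k$ elements. The new intervals therefore have total $\varphi$ at most $4|I|/k\le|I|/8$.

Hence $\Phi$ drops by at least $\frac34C|I|/B$. This pays for the partitioning and for the credits of the $\Oh(|I|/B)$ new intervals. In every split step but the last we have $|I|>k^4B$, so it also pays the $\Oh(\log k)$ cost of the directory operations. The remaining $\Oh(1)$ directory operations of the cut cost $\Oh(\lambda)$.

\emph{The final step.} A scan step costs $\Oh(1+|I|/B)$, and its two parts have total $\varphi$ at most $2|I|$. Here $|I|\le8B$, or $|I|\le x/k\le E$, since $\binom nx\ge2^x$.

An index step costs $\Oh(E/B)$ by Lemma~\ref{lem:index}, except for the additional $\Oh(|I|/B)$ in case~(i). In that case $w(I)$ changes from $2$ to $1$, which releases at least $\frac78C|I|/B$. The new interval has $\varphi\le2x$, which is $\Oh(E)$ by~\eqref{eq:budget}.

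\emph{The new distances.} Separating the two gaps increases no $\rho$. It reduces each distance $d(e)$ to some $d'(e)\le d(e)$. So the remaining increase of $\sum_I\varphi(I)$ is at most $2\sum_e\log_k(d(e)/d'(e))$.

For a gap of size $n$ with two queried ends, the sum of all $\log d(e)$ is
\[
\Lambda(n)=\log\bigl(\lceil n/2\rceil!\,\lfloor n/2\rfloor!\bigr),
\qquad\text{where}\quad
\log n!-n\le\Lambda(n)\le\log n!-n+\log(n+1).
\]
The bounds follow from $2^n/(n+1)\le\binom n{\lfloor n/2\rfloor}\le2^n$. With one queried end, the sum is $\log n!$. In our two cases, $\sum_e\log(d(e)/d'(e))$ therefore equals
\begin{align*}
\Lambda(n)-\Lambda(x)-\Lambda(n-x)&\le\log\binom nx+\log(n+1)\qquad\text{or}\\
\log n!-\Lambda(x)-\log(n-x)!&\le\log\binom nx+x\le2\log\binom nx .
\end{align*}
Dividing by $\log k$ shows that $\Phi$ grows by $\Oh(E/B)$.
\end{proof}

Lemmas~\ref{lem:merge}--\ref{lem:cuts} prove Theorem~\ref{thm:intervals}.

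\section{Lazy B-Trees}
\label{sec:combine}

We now assemble the parts and prove Theorem~\ref{thm:main}. Recall that $\log k=\Theta(\log m)$.

\subparagraph{Updates.}
$\Construct(S)$ writes the slots and a single list, which forms the only interval of the only gap. Its cost, including the initial potential, is $\Oh(1+|S|/B)$.

\Insert takes a slot and sends one record. \ChangeKey updates the slot, updates the index if the element is active, and sends two records. \Delete does the same with one record and frees the slot. It then calls \GapByElement to learn whether the gap has become empty, and if so calls \GapRemove. In that case $|\Delta|=1$, so $\lambda=1+\log_BG$. Discarding the contents of an empty gap is paid by the credits of its intervals, garbage and heap nodes. The stated bounds now follow from Theorems~\ref{thm:gaps} and~\ref{thm:intervals}.

\subparagraph{Queries.}
A cut consists of a search in the gap structure, the procedure of Theorem~\ref{thm:intervals}, a \GapSplit, and a \GapRemove if one part is empty. It costs $\Oh(1+\log_BG+E/B)$. For $x\ge1$ we have $\binom nx\le(\mathrm en/x)^x$ and $n/x=1+c\ge2$. Hence
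\[
E=\Oh\bigl(\log_m(n+1)+x\log_m(1+c)\bigr),
\]
which also holds for $x=0$. \QueryRank makes one cut, which finds the answer. \QueryElement makes at most two, and the second has $x=0$.

\subparagraph{Space usage.}
Let $u$ count the deletions, key changes, cuts, and elements moved by index steps since the last \emph{cleanup}, described below, or since the start. There are $N+\Oh(u)$ records and at most $N+u$ heap nodes. An interval with an empty list arises only from a cut or from removing garbage, so there are $\Oh(1+N+u)$ intervals. The trees $T_j$ have $\Oh(G)$ leaves in total. With the storage scheme of Appendix~\ref{app:support}, the structure thus takes $\Oh(1+N+u)$ words.

When $u$ exceeds $N$, we perform a cleanup. We empty all buffers, discard all indexes, replace the intervals of each gap by a single interval with only the live records, and copy the structure to fresh storage. This takes $\Oh(N+u)=\Oh(u)$ I/Os and increases $\Phi$ by $\Oh(N/B)$. Each event counted by $u$ can afford to pay $\Oh(1)$; for moved elements this follows from~\eqref{eq:budget}. The space is therefore $\Oh(1+N/B)$ blocks between operations. This concludes the proof of Theorem~\ref{thm:main}.

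\subparagraph{Priority queue case.}
We implement \Minimum by calling $\QueryRank(1)$, deleting the answer, and inserting it again with its old slot. Between operations there is then a single gap, and its right end is unqueried. So $\lambda=\Oh(1)$, and every \DecreaseKey is outward. The query has $x\le1$. This proves Corollary~\ref{cor:pq}.

\subparagraph{Multiple selection case.}
With distinct ranks and no updates, every query except one for rank $N$ has $x\ge1$. For these, $\log n$ and $x\log(1+c)$ are both at most $\log\binom nx$. The product of the binomial coefficients over all cuts is $N!/\prod_i|\Delta_i|!$, which is at most $\prod_i(N/|\Delta_i|)^{|\Delta_i|}$. This proves Corollary~\ref{cor:select}.

\begin{remark}[Worst-case updates]
\label{rem:worst}
An update returns at most a new handle. We can therefore append updates to a log and execute them at the start of the next query. Every update then takes $\Oh(1)$ I/Os in the worst case, and the amortized bounds are unchanged. The price is the space for the log.
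\end{remark}

\begin{remark}[Key changes in a known gap]
\label{rem:known}
Suppose that the caller of \ChangeKey supplies a pointer to the gap, as the cost model of~\cite{RW25} permits. The two records have net number zero, so they can be put directly into the directory. The term $\lambda/B^{1-\eps}$ then becomes $\Oh(B^{\eps-1}\log_BK)$. This is $\Oh(1)$ if we use only $\Oh(B^2)$ of the internal memory. In that setting, each of our amortized bounds is at most the corresponding bound of~\cite{RW25}.
\end{remark}

\section{Open Problems}
\label{sec:open}

The lower bounds for buffered dictionaries in~\cite{BF03} concern worst-case queries. It remains to decide whether our insertion bound is optimal when queries are amortized and gaps may be large. For caches that are not tall, offline multiple selection can be cheaper than $\mathcal B$~\cite{HTYZ14}, and we do not know whether an online structure can achieve the same saving.

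We buffer insertions and key changes, but a deletion searches for its gap at once in order to notice an empty gap. Can deletions be buffered as well? Can an outward key change cost $\Oh(1)$ in every gap when only the handle is given? Our queries also cost at least one I/O each, so we do not recover the bounds of~\cite{BGI25} for workloads that consist of insertions and delete-min operations.

Finally, the questions of~\cite{RW25} about splitting and merging whole lazy B-trees, and about sorted range queries, remain open.

\appendix

\section{The Heap}
\label{app:heap}

We prove Lemma~\ref{lem:heap}. Every pointer operation is charged one I/O. The only use of blocks is that $H$ keys can be sorted with $\Oh(1+\frac HB\log_mH)=\Oh(H)$ I/Os~\cite{AV88}. The design generalizes Fibonacci heaps~\cite{FT87} from linking two trees to linking $H$ trees. Selection follows the approach of Sandlund and Zhang~\cite{SZ22}. We use two known results.
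\begin{itemize}
\item A Fibonacci heap with $R$ nodes supports insertion and decrease-key in amortized $\Oh(1)$ time, and deletion in amortized $\Oh(\log R)$ time~\cite{FT87}.
\item The $t$ smallest nodes of a heap-ordered tree can be found in $\Oh(t+D)$ time, where $D$ is the largest sum of degrees of a subtree that contains the root and has at most $3t$ nodes. Degrees are taken in the whole tree. This is due to Kaplan et al.~\cite[Section~3.3]{KKZZ19}, extending Frederickson~\cite{Fre93}.
\end{itemize}

\subsection{Invariants and Potential}

Each node owns a list of \emph{chains}, ordered by the time at which it acquired them. Its \emph{rank} is the number of these chains. A chain is a sorted, doubly linked list of fewer than $H$ nodes, its \emph{members}, all larger than the owner. The members point to a header that stores the owner and the length. A node is a member of at most one chain, and it is a \emph{root} if it is a member of none.

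The \emph{parent} of the first member of a chain is the owner, and the parent of any other member is its predecessor. This defines a heap-ordered forest. We maintain two invariants.
\begin{description}
\item[(H1)] Each chain has at least $H/2$ members. They all have the same rank, the \emph{label} of the chain.
\item[(H2)] The $i$th chain of a node has label at least $i-1$.
\end{description}
By induction, a chain with label at least $r-1$ contains, together with the descendants of its members, at least $(H/2)^r$ nodes. In a heap with $s$ nodes, all ranks are thus at most $r_{\max}=\lfloor\log_{H/2}s\rfloor$.

Between operations there are at most $R=2H(1+r_{\max})$ roots, and they are stored in a Fibonacci heap. Nodes that become roots during an operation are inserted into it at the end. For a sufficiently large constant $\alpha$, the potential is $\alpha$ per root, plus $2\alpha(H-\ell)$ for each chain of length $\ell$.

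\subsection{Updating the Heap}

\subparagraph{Consolidation.}
If an operation ends with more than $R$ roots, we group them by rank. While there are $H$ roots of equal rank $r$, we sort them, and the smallest acquires the others as a chain with label $r$. This preserves (H1) and (H2). We then build a new Fibonacci heap on the remaining roots, of which there are fewer than $R/2$.

The work is linear in the initial number of roots, and at least half of them cease to be roots. Each link removes $H-1$ roots and releases $\alpha(H-3)$ potential. So consolidation pays for itself.

\subparagraph{Detaching a node.}
To \emph{detach} a member, we remove it from its chain and make it a root. This takes $\Oh(1)$ work and adds $3\alpha$ to the potential. If fewer than $H/2$ members remain, we \emph{dissolve} the chain by making all of them roots. The owner's rank then drops, so we detach the owner too, unless it is a root. Losing a chain preserves (H2).

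Dissolving a chain releases more than $\alpha H$ potential. Its new roots need less than $\alpha H/2$, and the rest pays for the $\Oh(H)$ work and for detaching the owner. So detaching costs $\Oh(1)$ amortized.

\subparagraph{Operations.}
An insertion creates a root. Decrease-key detaches the node and lowers its key, or uses decrease-key in the Fibonacci heap if the node is already a root. Both cost $\Oh(1)$.

To delete a node $v$, we detach it or remove it from the Fibonacci heap. In each chain of $v$, the first member becomes a root and acquires the rest of the chain as its newest chain. This preserves (H2), because the rank of that member was equal to the label. If the rest has fewer than $H/2$ members, we dissolve it. Apart from the Fibonacci heap, deleting $v$ costs $\Oh(1+\operatorname{rank}(v))$. In total it costs $\Oh(r_{\max}+\log R)=\Oh(\log H+\log_Hs)$.

\subsection{Selection}

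\begin{lemma}
\label{lem:degrees}
If a nonempty set $X$ of nodes is closed under taking parents, its ranks sum to at most $|X|\bigl(1+\log_{H/2}(s/|X|)\bigr)$.
\end{lemma}
\begin{proof}
At most $|X|$ chains have their first member in $X$. For $v\in X$, let $d_v$ count the chains of $v$ whose first member is not in $X$. If $d_v\ge1$, the newest of them has label at least $d_v-1$ by (H2). Its first member is then the top of a subtree of at least $(H/2)^{d_v}$ nodes. These subtrees are disjoint from $X$ and from each other. Counting $v$ itself when $d_v=0$, we obtain $\sum_{v\in X}(H/2)^{d_v}\le s$. By convexity, $\sum_vd_v\le|X|\log_{H/2}(s/|X|)$.
\end{proof}

To report the $t$ smallest nodes, we extract the $t$ smallest roots from the Fibonacci heap, or all roots if there are fewer. We connect them temporarily into a sorted path. The result is a heap-ordered tree that contains the $t$ smallest nodes, and in which every degree exceeds the rank by at most one. By Lemma~\ref{lem:degrees}, the algorithm of~\cite{KKZZ19} finds these nodes at cost $\Oh(t+t\log_H(s/t))$. We then put the roots back.

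The $t$ smallest nodes are closed under taking parents. To delete them, we apply the deletion procedure to each, and consolidate only at the end. A node can gain a chain only at the moment when it becomes a root, so its rank grows by at most one. By Lemma~\ref{lem:degrees}, the cost is again $\Oh(t+t\log_H(s/t))$.

Both operations also make at most $t'=\min\{t,R\}$ deletions in the Fibonacci heap, at cost $\Oh(\log R)$ each. Since $\log_Hs\le\log_H(s/t')+\log_HR$, we have
\begin{align*}
\log R&\le\log H+\log(1+\log_Hs)+\Oh(1)\\
&\le\log H+\log\bigl(1+\log_H(s/t')\bigr)+\log(1+\log_HR)+\Oh(1).
\end{align*}
The third term is at most $\frac12\log R+\Oh(1)$, so $\log R=\Oh(\log H+\log_H(s/t'))$. As $y(1+\log_H(s/y))$ is increasing for $y\le s$, these deletions cost $\Oh(t\log H+t\log_H(s/t))$. This concludes the proof of Lemma~\ref{lem:heap}.

\section{Supporting Lemmas}
\label{app:support}

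\begin{proof}[Proof of Lemma~\ref{lem:partition}]
For (a), partitioning at a key takes one scan. To select by rank, we find a median key with $\Oh(1+s/B)$ I/Os~\cite{BFPRT73}, and compute the net numbers of smaller, equal and larger records. Either the median is the key sought, or we recurse on at most half of the records.

For (b), first break ties between records arbitrarily. A list that does not fit in memory can be distributed into $\Theta(\sqrt m)$ ordered pieces of the same size up to constant factors, with a linear number of I/Os~\cite{AV88}. For bounded $m$, we use medians instead. A list that fits in memory can be cut as desired. Since $s/t=m^{\Oh(1)}$, a constant number of rounds yields $\Oh(s/t)$ pieces of at most $t$ records each. In one further pass, we move all records with the same key to the first piece that contains this key, and drop the empty pieces. No piece gains a new key.
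\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
We use a leaf-oriented $(F,4F)$-tree with $F=\lceil B^\eps\rceil+1$. For each child, a node stores the weight of the leaves below that child plus the net number of records pending in its subtree. While a buffer holds more than $B$ records, we move up to $B$ of them to the child for which most are destined, and let that child resolve its own overflow. Nodes thus have size $\Oh(B)$. A move takes $\Oh(1)$ I/Os and advances $\Omega(B^{1-\eps})$ records by one level, so these records pay for it.

For (a), at each node of the search path we move all records destined for the next node to it, at cost $\Oh(1)$, and resolve overflows before continuing. When the search arrives at a node, no ancestor holds a record for its subtree. The node and the sum accumulated so far then determine the prefix sums at all its boundaries.

The operations in (b) are the usual ones on $(a,b)$-trees, and touch $\Oh(h+p)$ nodes. In particular, we split a tree by dividing the nodes on one path, and then repair the two exposed paths from the top down by fusing and resplitting siblings. Buffers are divided and united together with their nodes. A root with a single inner child passes its buffer to that child and is removed. No record moves farther from the leaves, so its credit remains sufficient. Overflows are resolved afterwards.

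For (c), we build the tree from the bottom up. We empty its buffers from the top down, with at most one move per edge that the records do not pay for.
\end{proof}

\subparagraph{Storing small objects.}
Tree nodes, list blocks and heap nodes are objects of $\Oh(B)$ words, and many are much smaller than a block. We round their current sizes up to powers of two, and keep one resizable array for each size. A table translates permanent identifiers into array positions, and all pointers between objects are identifiers. A vacated position is filled with the last object of its array.

Arrays are doubled and halved as usual, and the storage is compacted when a constant fraction of it is unused. Accessing, creating, resizing or freeing an object then takes amortized $\Oh(1)$ I/Os. Identifiers are reused, and are renumbered at each cleanup. The space is linear in the total size of the objects plus the largest number of objects since the last cleanup. In the notation of Section~\ref{sec:combine}, this is $\Oh(1+N+u)$ words, because $N$ has decreased by at most $u$ in that period.

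\end{document}
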